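\documentclass[a4paper,twoside,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
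\newcommand{\ad}{\operatorname{ad}}

\title[Random matrix hypercontractivity]{Sharp hypercontractivity for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that free hypercontractivity is already present in random matrices of every finite size. Let $\mu$ be a unitarily invariant, $K$-uniformly log-concave law on $n$-tuples of $N\times N$ Hermitian matrices. On equivariant matrix-valued functions, such as noncommutative polynomials, with norms defined by the normalized trace, the Langevin semigroup satisfies
\[
\|P_t:L_p\to L_q\|\le 1\qquad\textnormal{whenever}\qquad t\ge\frac1{2K}\log\frac{q-1}{p-1},
\]
for all $1<p\le q<\infty$ and all $N$ and $n$. For GUE matrices this time is optimal. The case $N=1$ is the theorem of Nelson, Gross and Bakry--\'Emery, and the limit $N\to\infty$ contains Biane's theorem for semicircular systems. We also prove hypercontractivity, uniformly in $N$ but with a larger constant, for the Haar unitary models of free groups and for lattice Yang--Mills theory at strong coupling. The proof combines a Hermitian majorant for the Hessian of a Schatten norm with the finite Weyl symmetry of the models.
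\end{abstract}

\maketitle

\section{Introduction}

Let $M_N$ be the algebra of complex $N\times N$ matrices, with normalized trace $\tr=\frac1N\Tr$ and Hermitian part $\HH_N$. We give $\HH_N^n$ the Euclidean norm
\begin{equation}\label{eq:norm}
        \|X\|^2=N\sum_{i=1}^n\Tr(X_i^2),
\end{equation}
whose standard Gaussian measure is the law of $n$ independent GUE matrices. A probability measure $\mu=e^{-V}dX$ on a Euclidean space is called \emph{$K$-convex}, where $K>0$, if $V-\frac K2\|\cdot\|^2$ is a convex function with values in $\R\cup\{+\infty\}$. A \emph{$K$-convex matrix model} is a $K$-convex measure on $\HH_N^n$ that is invariant under simultaneous unitary conjugation. The GUE is the basic example, with $K=1$.

A function $F:\HH_N^n\to M_N$ is \emph{equivariant} if
\[
        F(uX_1u^*,\dots,uX_nu^*)=uF(X)u^*,\qquad u\in U(N).
\]
Noncommutative polynomials are equivariant, and so is everything built from them by traces and functional calculus. The bounded equivariant functions form a von Neumann algebra $\cM_\mu$, with trace and norms
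\[
        \tau(F)=\int\tr F\,d\mu,\qquad \|F\|_p=\tau(|F|^p)^{1/p}.
\]
The Langevin semigroup $P_t=e^{-tL}$, formally $L=-\Delta+\nabla V\cdot\nabla$, is the Markov semigroup associated with the closure of the form $\int\|\nabla f\|^2d\mu$ on Lipschitz functions. We let it act on each matrix entry. It is then a symmetric, unital, completely positive semigroup on $\cM_\mu$, with Dirichlet form
\[
        \cE(F)=\sum_l\|\partial_{e_l}F\|_2^2,
\]
where $(e_l)$ is an orthonormal basis of $\HH_N^n$.

Our main theorem says that this quantum Markov semigroup is hypercontractive at the classical time, whatever the size of the matrices.

\begin{theorem}\label{thm:hc}
Let $\mu$ be a $K$-convex matrix model and $1<p\le q<\infty$. Then
\[
        \|P_tF\|_q\le\|F\|_p,\qquad F\in L_p(\cM_\mu),
\]
whenever
\[
        t\ge\frac1{2K}\log\frac{q-1}{p-1}.
\]
For the GUE, this condition on $t$ is also necessary.
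\end{theorem}

In particular, every noncommutative polynomial $P$ of degree at most $k$ in any number of independent GUE matrices of any size satisfies
\begin{equation}\label{eq:poly}
        \bigl(\E\tr|P(X)|^q\bigr)^{1/q}\le(q-1)^{k/2}\bigl(\E\tr|P(X)|^2\bigr)^{1/2},\qquad q\ge2.
\end{equation}

For $N=1$, Theorem \ref{thm:hc} is due to Nelson \cite{Nelson} and Gross \cite{Gross} in the Gaussian case and to Bakry and \'Emery \cite{BE} in general. In the noncommutative setting, the optimal time was found by Carlen and Lieb for fermions \cite{CL}, and by Biane for mixed spin systems and $q$-Gaussian algebras \cite{Biane}. Junge, Palazuelos, Parcet, Perrin and Ricard treated free products of such systems \cite{JPPPR}. After the partial results of \cite{JPPPR,RX}, Xie and Zhang settled the case of the Poisson semigroup on free groups \cite{XZ}. More recently, Yao used group gradings to treat quantum tori and Weyl multipliers on $M_N$ \cite{Yao}, and Chandra, Gordina and Peev gave a Bakry--\'Emery criterion in free probability \cite{CGP}.

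Semicircular systems, free Gibbs states and free groups are limits of random matrices, but these works do not treat the random matrices themselves. For general matrix-valued functions, the Bakry--\'Emery condition gives concentration \cite{HT}, while dimension-free hypercontractivity is false; see Remark \ref{rem:sharp} and \cite{BR}. Theorem \ref{thm:hc} shows that equivariance removes all dependence on $N$.

As usual, the proof goes through a logarithmic Sobolev inequality. For $a\ge0$, let $\Ent(a)=\tau(a\log a)-\tau(a)\log\tau(a)$.

\begin{theorem}\label{thm:lsi}
Let $\mu$ be a $K$-convex matrix model. Every locally Lipschitz $F\in L_2(\cM_\mu)$ satisfies
\begin{equation}\label{eq:lsi}
        \Ent(|F|^2)\le\frac2K\,\cE(F).
\end{equation}
The same holds for every equivariant $F$ in the form domain.
\end{theorem}

There is a companion result for the matrix models of the free group $\F_n$. Give $SU(N)^n$, $N\ge2$, the bi-invariant metric induced by \eqref{eq:norm}. For a finitely supported family of real numbers $(\beta_w)_{w\in\F_n}$, put
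\[
        S(U)=N\sum_w\beta_w\operatorname{Re}\Tr w(U),
        \qquad
        \kappa=\max_{1\le i\le n}\sum_w|\beta_w|\,|w|\,|w|_i.
\]
Here $|w|$ is the word length, and $|w|_i$ counts the letters of $w$ equal to the $i$-th generator or its inverse. Equivariance, $\cE$ and $P_t$ are defined as before, with the Riemannian gradient.

\begin{theorem}\label{thm:unitary}
Suppose $\kappa<\frac16$. For the probability measure $\nu$ on $SU(N)^n$ proportional to $e^{S(U)}dU$, inequality \eqref{eq:lsi} and the sufficient condition of Theorem \ref{thm:hc} hold with $K=\frac16-\kappa$. In particular, for Haar measure,
\[
        \Ent(|F|^2)\le12\,\cE(F)
\]
for every equivariant Lipschitz $F$ and all $N$ and $n$.
\end{theorem}

For Haar measure, the limit $N\to\infty$ is the logarithmic Sobolev inequality for the Poisson semigroup on $\F_n$. We do not recover its optimal constant $2$ from \cite{XZ}. The point of Theorem \ref{thm:unitary} is that it holds at every finite $N$, for functions of any degree, and for interacting models.

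The argument rests on two facts. The first is an estimate for arbitrary matrix-valued polynomials on a Gaussian space:
\begin{equation}\label{eq:chaos-intro}
        \|F\|_q^2\le\sum_{k\ge0}\frac{(q-1)^k}{k!}\sum_{j_1,\dots,j_k}\|\E\,\partial_{v_{j_1}}\cdots\partial_{v_{j_k}}F\|_q^2,\qquad q>2.
\end{equation}
On the discrete cube, estimates of this type follow from the convexity inequality of Ball, Carlen and Lieb \cite{BCL} by the induction used in \cite{CL,Biane,BRW}. What we need is that $(v_j)$ can be any orthonormal basis of the \emph{complexified} Gaussian space. We obtain this by majorizing the real Hessian of $\tr|X|^q$ by a Hermitian form.

The second fact is that conjugation by the clock and shift matrices is an action of an \emph{abelian} group, and that it fixes only the scalars. In a basis that diagonalizes this action, every coefficient in \eqref{eq:chaos-intro} of an equivariant $F$ is a multiple of a unitary. Its $q$-norm then equals its $2$-norm. This proves the Gaussian case. For $N=2^m$ one can use Pauli matrices and a real basis, and that case can also be deduced from Biane's inequality for mixed spins. Caffarelli's contraction theorem \cite{Caf} carries the result over to convex models, and exponential coordinates turn Haar measure into a convex model.

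Section \ref{sec:chaos} proves \eqref{eq:chaos-intro}, and Section \ref{sec:main} proves the three theorems. Section \ref{sec:ext} treats other symmetry groups and gives applications.

\section{The chaos estimate}\label{sec:chaos}

Fix $q>2$. For a single matrix, write $\|X\|_q=(\tr|X|^q)^{1/q}$ and $\Phi(X)=\|X\|_q^q$. Let
\[
        h(s,t)=\frac{s|s|^{q-2}-t|t|^{q-2}}{s-t},\qquad h(s,s)=(q-1)|s|^{q-2}.
\]
The function $\Tr|\cdot|^q$ is of class $C^2$ on Hermitian matrices. If $A$ is diagonal with real entries $a_j$ and $B$ is Hermitian, the Daleckii--Krein formula \cite[Chapter V]{Bhatia} gives
\begin{equation}\label{eq:DK}
        \frac{d^2}{d\eps^2}\Big|_{\eps=0}\Tr|A+\eps B|^q=q\sum_{j,l}h(a_j,a_l)|B_{jl}|^2.
\end{equation}
We also use the inequality of Ball, Carlen and Lieb \cite[Theorem 1]{BCL}: for all matrices $A,B$ of the same size,
\begin{equation}\label{eq:BCL}
        \frac{\|A+B\|_q^q+\|A-B\|_q^q}2\le\bigl(\|A\|_q^2+(q-1)\|B\|_q^2\bigr)^{q/2}.
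\end{equation}

For each $X\in M_N$, fix a singular value decomposition $X=u\Sigma v^*$, with $\Sigma=\operatorname{diag}(\sigma_j)$, and define
\begin{equation}\label{eq:B}
        B_X(Y)=\frac1N\sum_{j,l}h(\sigma_j,\sigma_l)\,|(u^*Yv)_{jl}|^2.
\end{equation}
This is a Hermitian form on the complex vector space $M_N$. The Hessian of $\Phi$ is only a real quadratic form.

\begin{lemma}[Hermitian majorant]\label{lem:majorant}
The function $\Phi$ is of class $C^2$ on $M_N$, and for all $X,Y\in M_N$,
\begin{equation}\label{eq:majorant}
        \frac1qD^2\Phi(X)[Y,Y]\le B_X(Y)\le(q-1)\|X\|_q^{q-2}\|Y\|_q^2.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
        \widehat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
Then $\Phi(Y)=\frac1{2N}\Tr|\widehat Y|^q$, so $\Phi$ is $C^2$. By unitary invariance we may assume that $X=\Sigma$ and $u=v=1$. Write $Y=Y'+iY''$ with $Y',Y''$ Hermitian. Conjugation by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ turns $\widehat\Sigma+\eps\widehat Y$ into
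\[
        \begin{pmatrix}\Sigma&0\\0&-\Sigma\end{pmatrix}
        +\eps\begin{pmatrix}Y'&-iY''\\iY''&-Y'\end{pmatrix}.
\]
Since $h(-s,-t)=h(s,t)$, formula \eqref{eq:DK} gives
\[
        \frac1qD^2\Phi(\Sigma)[Y,Y]
        =\frac1N\sum_{j,l}\Bigl(h(\sigma_j,\sigma_l)|Y'_{jl}|^2+h(\sigma_j,-\sigma_l)|Y''_{jl}|^2\Bigr).
\]
For $s,t\ge0$ we have
\[
        0\le h(s,-t)\le\max(s,t)^{q-2}\le h(s,t).
\]
Also $|Y'_{jl}|^2+|Y''_{jl}|^2=\frac12(|Y_{jl}|^2+|Y_{lj}|^2)$, and $h$ is symmetric. This proves the first inequality in \eqref{eq:majorant}.

For the second, apply \eqref{eq:BCL} in $M_{2N}$, with its normalized trace, to $A=\Sigma\oplus\Sigma$ and $B=\eps\widehat Y$. Here $\|A\|_q=\|X\|_q$ and $\|\widehat Y\|_q=\|Y\|_q$. By \eqref{eq:DK}, the left-hand side is
\[
        \|X\|_q^q+\frac q2\,\eps^2B_X(Y)+o(\eps^2).
\]
The right-hand side is
\[
        \|X\|_q^q+\frac q2\,\eps^2(q-1)\|X\|_q^{q-2}\|Y\|_q^2+o(\eps^2).
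\]
Comparing the coefficients of $\eps^2$ finishes the proof.
\end{proof}

Now let $\cH$ be a finite-dimensional Euclidean space with standard Gaussian measure $\gamma$, and let $\E$ denote integration against $\gamma$. In the rest of this section $L=-\Delta+x\cdot\nabla$ and $\|F\|_q^q=\E\,\Phi(F)$. Extend $v\mapsto\partial_v$ complex linearly to the complexification $\cH_\C$. On polynomials,
\begin{equation}\label{eq:intertwine}
        \partial_ve^{-tL}=e^{-t}e^{-tL}\partial_v,\qquad \E\,e^{-tL}F=\E F.
\end{equation}

\begin{proposition}[Chaos estimate]\label{prop:chaos}
Let $(v_j)$ be an orthonormal basis of $\cH_\C$, and write $\partial_j=\partial_{v_j}$. Every polynomial $F:\cH\to M_N$ satisfies
\begin{equation}\label{eq:chaos}
        \|F\|_q^2\le\sum_{k\ge0}\frac{(q-1)^k}{k!}\sum_{j_1,\dots,j_k}\|\E\,\partial_{j_1}\cdots\partial_{j_k}F\|_q^2.
\end{equation}
\end{proposition}

\begin{proof}
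We argue by induction on the degree. For constants there is equality. Let $F\ne0$, put $F_t=e^{-tL}F$, and let $(e_l)$ be a real orthonormal basis of $\cH$. The function $\Phi$ and its first two derivatives grow polynomially, so Gaussian integration by parts gives
\begin{equation}\label{eq:flow}
        -\frac d{dt}\|F_t\|_q^q
        =\E\,D\Phi(F_t)[LF_t]
        =\E\sum_lD^2\Phi(F_t)[\partial_{e_l}F_t,\partial_{e_l}F_t].
\end{equation}

At each point of $\cH$, the map $v\mapsto B_{F_t}(\partial_vF_t)$ is a Hermitian form on $\cH_\C$. Its trace is the same in the bases $(e_l)$ and $(v_j)$. By Lemma \ref{lem:majorant}, the integrand on the right of \eqref{eq:flow} is therefore at most
\[
        q\sum_lB_{F_t}(\partial_{e_l}F_t)
        =q\sum_jB_{F_t}(\partial_jF_t)
        \le q(q-1)\,\Phi(F_t)^{1-2/q}\sum_j\Phi(\partial_jF_t)^{2/q}.
\]
Integrate and use H\"older's inequality. Since $F_t\ne0$, we get
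\[
        -\frac d{dt}\|F_t\|_q^2\le2(q-1)\sum_j\|\partial_jF_t\|_q^2.
\]
As $t\to\infty$, $F_t$ tends to $\E F$. Hence, by \eqref{eq:intertwine},
\begin{equation}\label{eq:step}
        \|F\|_q^2\le\|\E F\|_q^2+2(q-1)\sum_j\int_0^\infty e^{-2t}\,\|e^{-tL}\partial_jF\|_q^2\,dt.
\end{equation}

The polynomial $e^{-tL}\partial_jF$ has smaller degree than $F$. The induction hypothesis and \eqref{eq:intertwine} give
\[
        \|e^{-tL}\partial_jF\|_q^2
        \le\sum_{k\ge0}\frac{(q-1)^k}{k!}\,e^{-2kt}\sum_{j_1,\dots,j_k}\|\E\,\partial_{j_1}\cdots\partial_{j_k}\partial_jF\|_q^2.
\]
Insert this in \eqref{eq:step}. Since $\int_0^\infty2e^{-2(k+1)t}dt=\frac1{k+1}$, the result is \eqref{eq:chaos}.
\end{proof}

Let $F_k$ denote the component of $F$ in the $k$-th Wiener chaos, so that $LF_k=kF_k$. The Hermite expansion gives
\begin{equation}\label{eq:stroock}
        \|F_k\|_2^2=\frac1{k!}\sum_{j_1,\dots,j_k}\|\E\,\partial_{j_1}\cdots\partial_{j_k}F\|_2^2,
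        \qquad
        \cE(F)=\sum_kk\|F_k\|_2^2.
\end{equation}
The first sum is the squared Hilbert norm of a tensor, so it does not depend on the orthonormal basis of $\cH_\C$.

\begin{remark}[Sharpness and the need for symmetry]\label{rem:sharp}
Let $g$ be a Gaussian coordinate. The function $F=1+\eps g$ has
\[
        \|F\|_q^2=1+(q-1)\eps^2+o(\eps^2),
\]
so the constant $q-1$ in \eqref{eq:chaos} is optimal. On the other hand, let $e_{11}$ be a matrix unit. The function $F=g\,e_{11}$ has degree one and mean zero, and
\[
        \|F\|_q\ge N^{1/2-1/q}\|F\|_2.
\]
Thus \eqref{eq:poly} fails for general matrix-valued polynomials, even with a different constant.
\end{remark}

\section{Weyl symmetry and proof of the main theorems}\label{sec:main}

A \emph{Weyl system} is a family of unitaries $(W_a)_{a\in A}$ in $M_N$, indexed by a finite abelian group $A$, with two properties: the maps $X\mapsto W_aXW_a^*$ form an action of $A$, and only scalars commute with all the $W_a$. One exists for every $N$. Take $A=\Z_N^2$ and $W_{(r,s)}=C^rD^s$, where $C$ is the cyclic shift and $D=\operatorname{diag}(e^{2\pi ij/N})_{j}$.

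Let $\pi$ be an orthogonal representation of $A$ on $\cH$. We call $F:\cH\to M_N$ \emph{$W$-equivariant} if
\begin{equation}\label{eq:W}
        F(\pi_ax)=W_aF(x)W_a^*,\qquad a\in A.
\end{equation}

\begin{lemma}[Unitary coefficients]\label{lem:flat}
Let $F$ be a $W$-equivariant polynomial. Then, for the Gaussian measure,
\begin{equation}\label{eq:gauss}
        \|F\|_q^2\le\sum_{k\ge0}(q-1)^k\|F_k\|_2^2,\qquad q\ge2.
\end{equation}
\end{lemma}

\begin{proof}
The operators $\pi_a$ are commuting unitaries on $\cH_\C$. Choose an orthonormal basis of joint eigenvectors, say $\pi_av_j=\chi_j(a)v_j$. Fix $j_1,\dots,j_k$ and put
\[
        Z=\E\,\partial_{j_1}\cdots\partial_{j_k}F.
\]
Differentiate \eqref{eq:W} in the directions $v_{j_1},\dots,v_{j_k}$ and integrate. Since $\gamma$ is invariant under $\pi$,
\[
        W_aZW_a^*=\chi_{j_1}(a)\cdots\chi_{j_k}(a)\,Z,\qquad a\in A.
\]
The factor has modulus one. So $Z^*Z$ commutes with every $W_a$ and is a scalar. Consequently $\|Z\|_q=\|Z\|_2$. For $q>2$, inequality \eqref{eq:gauss} now follows from Proposition \ref{prop:chaos} and \eqref{eq:stroock}. For $q=2$ it is an identity.
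\end{proof}

Taking $\cH=\HH_N^n$ and $\pi_aX=(W_aX_iW_a^*)_i$ proves \eqref{eq:poly}.

To leave the Gaussian case we use two results on optimal transport. Let $\mu$ be a $K$-convex measure on $\cH$. By the Brenier--McCann theorem \cite{McCann}, there is a map $T$, unique $\gamma$-almost everywhere, that is the gradient of a convex function and sends $\gamma$ to $\mu$. By Caffarelli's contraction theorem \cite{Caf}, $T$ is Lipschitz with constant $K^{-1/2}$; see also \cite{FGP}.

\begin{proposition}[Equivariant Bakry--\'Emery inequality]\label{prop:BE}
Let $\mu$ be a $K$-convex measure on $\cH$ that is invariant under $\pi$. If $F\in L_2(\mu;M_N)$ is locally Lipschitz and $W$-equivariant, then
\[
        \Ent(|F|^2)\le\frac2K\,\cE(F).
\]
\end{proposition}

\begin{proof}
We may assume $\cE(F)<\infty$. First let $\mu=\gamma$ and let $F$ be a polynomial. The two sides of \eqref{eq:gauss} agree at $q=2$. Their right derivatives there are $\frac12\Ent(|F|^2)$ and $\sum_kk\|F_k\|_2^2$. Hence
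\begin{equation}\label{eq:gauss-lsi}
        \Ent(|F|^2)\le2\,\cE(F).
\end{equation}
For general $F$, the chaos projections commute with $\pi$. So the partial sums of the Hermite expansion are $W$-equivariant polynomials. They converge to $F$ in $L_2$ and have energy at most $\cE(F)$. Since $s\log s\ge-1/e$, Fatou's lemma shows that $\Ent(|\cdot|^2)$ is lower semicontinuous on $L_2$. Thus \eqref{eq:gauss-lsi} holds for $F$.

Now let $\mu$ be general, and let $T$ be its transport map. The map $\pi_a^{-1}T\pi_a$ is also the gradient of a convex function, and it also sends $\gamma$ to $\mu$. By uniqueness and continuity, $T\pi_a=\pi_aT$. Therefore $F\circ T$ is locally Lipschitz and $W$-equivariant.

Since $\mu$ is absolutely continuous, for $\gamma$-almost every $x$ the map $T$ is differentiable at $x$ and $F$ is differentiable at $T(x)$. At such points the chain rule, applied to each entry, gives
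\[
        \sum_l\tr|\partial_{e_l}(F\circ T)(x)|^2\le\frac1K\sum_l\tr|(\partial_{e_l}F)(Tx)|^2.
\]
The entropy of $|F\circ T|^2$ under $\gamma$ equals the entropy of $|F|^2$ under $\mu$. Applying \eqref{eq:gauss-lsi} to $F\circ T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
Apply Proposition \ref{prop:BE} with $\cH=\HH_N^n$ and $\pi_aX=(W_aX_iW_a^*)_i$. If $F$ is only in the form domain, approximate it in the form norm by Lipschitz functions $G$. Replace each $G$ by
\[
        \frac1{|A|}\sum_{a\in A}W_a^*G(\pi_a\,\cdot)W_a.
\]
This operation fixes $F$, contracts the form norm, and produces $W$-equivariant functions. Lower semicontinuity of the entropy then gives \eqref{eq:lsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hc}]
We follow Gross \cite{Gross,GrossClifford}. Let $F\in\cM_\mu$ satisfy $F\ge\eps>0$, and put
\[
        G=P_tF,\qquad r=1+(p-1)e^{2Kt}.
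\]
Then $\eps\le G\le\|F\|_\infty$. For $t>0$, differentiation gives
\[
        \|G\|_r^r\,\frac d{dt}\log\|G\|_r
        =\frac{2K(r-1)}{r^2}\Ent(G^r)-\cE(G^{r-1},G).
\]
By Theorem \ref{thm:lsi}, the right-hand side is at most
\begin{equation}\label{eq:SV}
        \frac{4(r-1)}{r^2}\cE(G^{r/2})-\cE(G^{r-1},G).
\end{equation}
In an eigenbasis of $G(X)$, a derivative of $G^\alpha$ is the Schur product of the corresponding derivative of $G$ with the divided differences of $s^\alpha$. So \eqref{eq:SV} is nonpositive, by the scalar inequality
\[
        \frac{4(r-1)}{r^2}(a^{r/2}-b^{r/2})^2\le(a-b)(a^{r-1}-b^{r-1}),\qquad a,b>0.
\]
Thus $\|P_tF\|_r\le\|F\|_p$. The assumption on $t$ means that $q\le r$. By approximation, the claim holds for all positive $F\in L_p(\cM_\mu)$.

For arbitrary $F$, the functions $|F|$ and $|F^*|$ are equivariant, and complete positivity gives
\[
        \begin{pmatrix}P_t|F^*|&P_tF\\P_tF^*&P_t|F|\end{pmatrix}\ge0.
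\]
Hence $P_tF=(P_t|F^*|)^{1/2}Z\,(P_t|F|)^{1/2}$ for a contraction $Z$. By H\"older's inequality,
\[
        \|P_tF\|_q\le\|P_t|F^*|\|_q^{1/2}\,\|P_t|F|\|_q^{1/2}\le\|F\|_p.
\]

Finally, under the GUE law, $g=\Tr X_1$ is a standard Gaussian coordinate. For the equivariant function $F=e^g\cdot1$ we have
\[
        \log\frac{\|P_tF\|_q}{\|F\|_p}=\frac{(q-1)e^{-2t}-(p-1)}2.
\]
This proves necessity.
\end{proof}

We turn to unitary matrices. Let $\HH_N^0$ be the space of traceless Hermitian matrices. For $\Theta\in\HH_N^0$ with eigenvalues $\theta_j$, the operator $\ad\Theta=[\Theta,\cdot\,]$ on $M_N$ is self-adjoint, with eigenvalues $\theta_j-\theta_l$. So the set
\[
        \Omega=\Bigl\{\Theta\in\HH_N^0:\ \max_{j,l}|\theta_j-\theta_l|<2\pi\Bigr\}
\]
is convex.

\begin{lemma}[Exponential coordinates]\label{lem:exp}
The map $\Theta\mapsto e^{i\Theta}$ from $\HH_N^0$ to $SU(N)$ is $1$-Lipschitz. Haar measure is the image under this map of a conjugation invariant, $\frac16$-convex measure concentrated on $\Omega$.
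\end{lemma}

\begin{proof}
In an eigenbasis of $\Theta$, the differential multiplies the $(j,l)$ entry by a number of modulus
\[
        \Bigl|\frac{\sin((\theta_j-\theta_l)/2)}{(\theta_j-\theta_l)/2}\Bigr|\le1.
\]
This gives the Lipschitz bound. It also gives the classical formula for the Jacobian on $\Omega$, namely $e^{-V_0}$, where
\[
        V_0(\Theta)=\sum_{j,l}\phi(\theta_j-\theta_l)=\Tr\phi(\ad\Theta),
        \qquad
        \phi(s)=-\log\frac{\sin(s/2)}{s/2}.
\]

Suppose that $U\in SU(N)$ has simple spectrum. List all arguments of its eigenvalues as an increasing sequence $(\alpha_m)_{m\in\Z}$, so that $\alpha_{m+N}=\alpha_m+2\pi$. A logarithm of $U$ whose eigenvalues differ by less than $2\pi$ corresponds to a block of $N$ consecutive terms. The sum of the block lies in $2\pi\Z$, and it increases by $2\pi$ when the block is shifted by one. Exactly one block has sum zero. Thus the exponential map is a bijection from $\Omega$ to $SU(N)$, up to null sets. It sends a multiple of $1_\Omega e^{-V_0}d\Theta$ to Haar measure.

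For $|s|<2\pi$,
\[
        \phi''(s)=\frac1{4\sin^2(s/2)}-\frac1{s^2}=\sum_{m\ne0}\frac1{(s+2\pi m)^2}.
\]
This function is even and convex, so it is at least $\phi''(0)=\frac1{12}$. Hence $\phi(s)-s^2/24$ is convex. The trace of a convex function of a Hermitian operator is convex, and
\[
        \Tr(\ad\Theta)^2=\sum_{j,l}(\theta_j-\theta_l)^2=2\|\Theta\|^2.
\]
Therefore $V_0-\frac1{12}\|\cdot\|^2$ is convex on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Write $\exp\Theta=(e^{i\Theta_1},\dots,e^{i\Theta_n})$. By Lemma \ref{lem:exp}, $\nu$ is the image under $\exp$ of the measure $\widetilde\nu$ on $\Omega^n$ with density proportional to
\[
        \exp\Bigl(S(\exp\Theta)-\sum_iV_0(\Theta_i)\Bigr).
\]
We bound the Hessian of $S\circ\exp$ in a direction $H\in(\HH_N^0)^n$. For a word $w$, the matrix $w(\exp(\Theta+\eps H))$ is a product of $|w|$ unitaries
\[
        u_m(\eps)=e^{\pm i(\Theta_{i_m}+\eps H_{i_m})}.
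\]
By Duhamel's formula, $u_m'$ has Hilbert--Schmidt norm at most $\|H_{i_m}\|_{\mathrm{HS}}$, and $u_m''$ has trace norm at most $\|H_{i_m}\|_{\mathrm{HS}}^2$. Hence
\[
        N\Bigl|\frac{d^2}{d\eps^2}\Tr w(\exp(\Theta+\eps H))\Bigr|
        \le N\Bigl(\sum_m\|H_{i_m}\|_{\mathrm{HS}}\Bigr)^2
        \le|w|\sum_i|w|_i\,\|H_i\|^2.
\]
Summing over $w$ bounds the Hessian of $S\circ\exp$ by $\kappa\|H\|^2$ in absolute value. Thus $\widetilde\nu$ is $(\frac16-\kappa)$-convex, and it is invariant under conjugation.

Apply Proposition \ref{prop:BE} to $F\circ\exp$ on $\cH=(\HH_N^0)^n$. The entropy is unchanged by the composition. The energy does not increase, since $\exp$ is $1$-Lipschitz. This proves \eqref{eq:lsi} for Lipschitz $F$. The passage to the form domain and to hypercontractivity is the same as above.
\end{proof}

\section{Extension and discussion}\label{sec:ext}

Lemma \ref{lem:flat} used an abelian group of symmetries. When $q\ge3$, a condition on dimensions can replace commutativity. The following argument is a form of the iterated noncommutative Khintchine inequality of Haagerup and Pisier \cite{HP} in which the constants are kept exact.

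\begin{theorem}[Dimension criterion]\label{thm:dimension}
Let a compact group act orthogonally on $\cH$ by $\pi$ and unitarily on $\C^N$ by $u$. Suppose that, for every $r\ge0$, each nonzero subrepresentation of $\cH_\C^{\otimes r}\otimes\C^N$ has dimension at least $N$. If a polynomial $F:\cH\to M_N$ satisfies $F(\pi_gx)=u_gF(x)u_g^*$ for all $g$, then \eqref{eq:gauss} holds for $q\ge3$.
\end{theorem}

\begin{proof}
We allow rectangular matrices, padded with zeros when necessary, and define all norms with the trace $\frac1N\Tr$. The computations of Section \ref{sec:chaos} are unaffected by this normalization. Since $q\ge3$, convexity gives
\[
        h(s,t)=(q-1)\int_0^1(as+(1-a)t)^{q-2}da\le\frac{q-1}2(s^{q-2}+t^{q-2}),\qquad s,t\ge0.
\]
Use this in \eqref{eq:B} and \eqref{eq:flow}, and apply H\"older's inequality. In place of \eqref{eq:step} we obtain
\[
        \|F\|_q^2\le\|\E F\|_q^2+(q-1)\int_0^\infty e^{-2t}\Bigl(\|e^{-tL}\nabla_{\mathrm{row}}F\|_q^2+\|e^{-tL}\nabla_{\mathrm{col}}F\|_q^2\Bigr)dt,
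\]
where $\nabla_{\mathrm{row}}F$ and $\nabla_{\mathrm{col}}F$ are the block row and the block column formed by the matrices $\partial_{e_l}F$. Induction on the degree and Pascal's rule now give
\begin{equation}\label{eq:flatten}
        \|F\|_q^2\le\sum_{k\ge0}\frac{(q-1)^k}{k!}\,2^{-k}\sum_{r=0}^k\binom kr\|Z_{k,r}\|_q^2.
\end{equation}
Here $Z_{k,r}$ is the symmetric tensor $\E\nabla^kF$, arranged as a block matrix with $r$ derivative indices in the rows and $k-r$ in the columns.

For equivariant $F$, the matrix $Z_{k,r}$ intertwines $\pi^{\otimes(k-r)}\otimes u$ and $\pi^{\otimes r}\otimes u$. Each of its nonzero singular values therefore has multiplicity at least $N$. With our normalization of the trace, this implies $\|Z_{k,r}\|_q\le\|Z_{k,r}\|_2$. By \eqref{eq:stroock}, $\|Z_{k,r}\|_2^2=k!\,\|F_k\|_2^2$ for every $r$. So \eqref{eq:flatten} gives \eqref{eq:gauss}.
\end{proof}

\begin{example}[Other Gaussian ensembles]\label{ex:ensembles}
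A periodic band matrix is the Schur product of a GUE matrix with a symmetric circulant profile. This operation commutes with conjugation by the clock and shift matrices. By Lemma \ref{lem:flat}, \eqref{eq:poly} holds for independent periodic band matrices, with any profiles.

If $N=2^m$, the tensor products of real Pauli matrices form a Weyl system inside $O(N)$. Theorems \ref{thm:hc} and \ref{thm:lsi} then hold for $O(N)$-invariant models of real symmetric matrices, including the GOE.

If $N$ is even, Theorem \ref{thm:dimension} gives \eqref{eq:poly} for the GOE when $q\ge3$. Indeed, $-1\in O(N)$ acts as $-1$ on $\cH_\C^{\otimes r}\otimes\C^N$. Hence each nonzero subrepresentation contains an eigenvector of the diagonal sign matrices whose character is a product of an odd number $j$ of signs. Permuting the coordinates produces $\binom Nj\ge N$ independent vectors.
\end{example}

\begin{example}[Words in Haar unitaries]\label{ex:haar}
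Let $x\in\C[\F_n]$ be supported on words of length at most $k$, and let $U$ be Haar distributed in $SU(N)^n$. Then, for all $N\ge2$ and $q\ge2$,
\begin{equation}\label{eq:haar}
        \|x(U)\|_q\le(q-1)^{3k(1+k/N)}\,\|x(U)\|_2.
\end{equation}
To see this, let $E$ run through an orthonormal basis of $\HH_N$. Then $\sum E^2=1$, the operator $\sum E\otimes E$ is $1/N$ times the flip, and $\sum E\otimes E^{T}\ge0$. It follows that the Casimir operator of $SU(N)$ on the representation $U^{\otimes a}\otimes\overline U^{\otimes b}$ is at most $a+b+(a^2+b^2)/N$. So $x(U)$ lies in the spectral subspace where $L\le k+k^2/N$. Apply Theorem \ref{thm:unitary} to $e^{tL}x(U)$, with $p=2$ and $t=3\log(q-1)$. This gives \eqref{eq:haar}.
\end{example}

\begin{example}[Lattice Yang--Mills theory]\label{ex:YM}
Place a matrix in $SU(N)$ on each edge of a finite box in $\Z^d$, $d\ge2$, and let
\[
        S=N\beta\sum_{\text{plaquettes }\square}\operatorname{Re}\Tr U_\square.
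\]
A plaquette is a word of length $4$, and an edge belongs to at most $2(d-1)$ plaquettes. Hence $\kappa\le8(d-1)|\beta|$, and Theorem \ref{thm:unitary} applies when $|\beta|<\frac1{48(d-1)}$. It covers matrix-valued functions of holonomies, with constants independent of $N$ and of the box. For scalar functions, the logarithmic Sobolev inequality was proved by Shen, Zhu and Zhu in the larger range $|\beta|<\frac1{16(d-1)}$ \cite{SZZ}.
\end{example}

\begin{example}[Free Gibbs states]\label{ex:gibbs}
Let $\mu_N$ be $K$-convex matrix models of size $N$, with $n$ and $K$ fixed. Let $\varphi$ be the law of a tuple of bounded self-adjoint elements in a tracial von Neumann algebra. Assume that
\[
        \|\tr P(X)-\varphi(P)\|_{L_2(\mu_N)}\longrightarrow0
\]
for every noncommutative polynomial $P$. See \cite{GS,Jekel} for convex potentials with such a limit. Then
\begin{equation}\label{eq:free}
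        \Ent_\varphi(P^*P)\le\frac2K\sum_{i=1}^n\|\partial_iP\|_{L_2(\varphi\otimes\varphi)}^2,
\end{equation}
where $\partial_i$ is the free difference quotient.

Indeed, the identity $\sum_EEYE=\tr(Y)1$ shows that $\cE(P(X))$ is the expectation of the sum in \eqref{eq:free}, with $\tr\otimes\tr$ in place of $\varphi\otimes\varphi$. So the energies converge. The mean spectral measures of $P(X)^*P(X)$ converge in moments to a compactly supported measure, so the entropies converge as well. Now pass to the limit in Theorem \ref{thm:lsi}.

For the GUE, \eqref{eq:free} is Biane's inequality for semicircular systems \cite{Biane}. In general it is a free Bakry--\'Emery inequality, to be compared with \cite{CGP}. Its only curvature hypothesis is ordinary convexity of the matrix potentials.
\end{example}

We end with the limits of these results. It is not enough that the symmetry group act irreducibly on $\C^N$. For the standard action of $O(N)$ on $\cH=\R^N$, the equivariant polynomial $F(x)=xx^T$ has rank one, and so
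\[
        \|F\|_q\ge N^{1/2-1/q}\|F\|_2.
\]
Here $\cH_\C\otimes\C^N$ contains the trivial representation, which the hypothesis of Theorem \ref{thm:dimension} excludes. We do not know whether that theorem extends to $2<q<3$, or whether Theorem \ref{thm:hc} holds for the GOE of every size. Nor do we know the best constant in Theorem \ref{thm:unitary}. For scalar functions on $SU(N)$, the Bakry--\'Emery criterion gives $4$ where we obtain $12$, and on the free group itself the optimal value is $2$ \cite{XZ}.

\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BCL} K.~Ball, E.~A. Carlen and E.~H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{BR} I.~Bardet and C.~Rouz\'e, \emph{Hypercontractivity and logarithmic Sobolev inequality for non-primitive quantum Markov semigroups and estimation of decoherence rates}, Ann. Henri Poincar\'e 23 (2022), 3839--3903.

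\bibitem{BRW} A.~Ben-Aroya, O.~Regev and R.~de Wolf, \emph{A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs}, Proc. 49th IEEE FOCS (2008), 477--486.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix analysis}, Grad. Texts in Math. 169, Springer, 1997.

\bibitem{Biane} P.~Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. 184 (1997), 457--474.

\bibitem{Caf} L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CL} E.~A. Carlen and E.~H. Lieb, \emph{Optimal hypercontractivity for Fermi fields and related noncommutative integration inequalities}, Comm. Math. Phys. 155 (1993), 27--46.

\bibitem{CGP} A.~Chandra, M.~Gordina and M.~Peev, \emph{Free Bakry--\'Emery calculus}, arXiv:2608.23948.

\bibitem{FGP} M.~Fathi, N.~Gozlan and M.~Prod'homme, \emph{A proof of the Caffarelli contraction theorem via entropic regularization}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 96.

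\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{GrossClifford} L.~Gross, \emph{Hypercontractivity and logarithmic Sobolev inequalities for the Clifford--Dirichlet form}, Duke Math. J. 42 (1975), 383--396.

\bibitem{GS} A.~Guionnet and D.~Shlyakhtenko, \emph{Free diffusions and matrix models with strictly convex interaction}, Geom. Funct. Anal. 18 (2009), 1875--1916.

\bibitem{HP} U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{HT} D.~Huang and J.~A. Tropp, \emph{Nonlinear matrix concentration via semigroup methods}, Electron. J. Probab. 26 (2021), Paper No. 8.

\bibitem{Jekel} D.~Jekel, \emph{An elementary approach to free entropy theory for convex potentials}, Anal. PDE 13 (2020), 2289--2374.

\bibitem{JPPPR} M.~Junge, C.~Palazuelos, J.~Parcet, M.~Perrin and \'E.~Ricard, \emph{Hypercontractivity for free products}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 861--889.

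\bibitem{McCann} R.~J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995), 309--323.

\bibitem{Nelson} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{RX} \'E.~Ricard and Q.~Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016), 867--882.

\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu, \emph{A stochastic analysis approach to lattice Yang--Mills at strong coupling}, Comm. Math. Phys. 400 (2023), 805--851.

\bibitem{XZ} X.~Xie and H.~Zhang, \emph{Sharp hypercontractivity for free group von Neumann algebras}, arXiv:2606.03423.

\bibitem{Yao} G.~Yao, \emph{Sharp quantum logarithmic Sobolev inequalities via group gradings}, arXiv:2610.25180.

\end{thebibliography}

\end{document}
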